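\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Weighted terrain guarding and $\Gamma$-free matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time approximation scheme for guarding a $1.5$-dimensional terrain with
weighted guards. The best ratio previously known was $4$, and approximation schemes were known
only for guards of equal weight. Our result holds for minimum weight general domination in any
graph with possible loops that is given with an ordering satisfying the order claim of terrains.
It extends to the partial and budgeted versions of the problem. The running time is
$n^{O(1/\eps)}$, which also improves on the time $n^{O(1/\eps^2)}$ of local search in the
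unweighted case.
\end{abstract}

\section{Background and definitions}

Several covering problems become easy once the rows and columns of their matrix are suitably
ordered. The standard example is a $0,1$ matrix that is {\em $\Gamma$-free}, i.e., has no
submatrix
$\Gamma=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$.
A cheapest set of columns covering the rows of such a matrix can be found greedily
\cite{hks}, and this solves weighted domination in strongly chordal graphs \cite{farber}.

Hell, Hern\'andez-Cruz, Huang, and Lin \cite{hhhl} carried this point of view over to
{\em graphs with possible loops}. In such a graph the neighbourhood $N(v)$ contains $v$ exactly
when $v$ has a loop. We write $N(S)=\bigcup_{v\in S}N(v)$, and say that $S$ {\em dominates} the
vertices of $N(S)$. This {\em general domination} is ordinary domination when all loops are
present, and total domination when there are none. For a $\Gamma$-free adjacency matrix, the
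algorithm of \cite{hhhl} repeatedly takes the first undominated vertex and selects its last
neighbour. It is optimal because two of these undominated vertices with a common neighbour would
produce a $\Gamma$. We shall study general domination for matrices that
avoid $\Gamma$ only away from the main diagonal.

A {\em terrain} is a polygonal chain that meets each vertical line at most once. Two of its
points {\em see} each other if the segment between them is nowhere below the chain. The basic
fact about this relation is the {\em order claim} of Ben-Moshe, Katz, and Mitchell \cite{bkm}:
if $a,b,c,d$ occur from left to right, $a$ sees $c$, and $b$ sees $d$, then $a$ sees $d$.
Accordingly, we call a linear ordering of the vertices of a graph $G=(V,E)$ with possible loops
a {\em terrain ordering} if
\begin{equation}\label{order}
a\le b<c\le d,\quad ac\in E,\quad bd\in E\qquad\Longrightarrow\qquad ad\in E.
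\end{equation}
(The cases $a=b$ and $c=d$ hold in every graph, and loops play no role in the condition.)
Graphs with such an ordering are called {\em terrain-like} \cite{afks}. In matrix terms, each
submatrix lying strictly above the diagonal, read with its rows reversed, avoids
$\left[\begin{smallmatrix}\ast&1\\1&0\end{smallmatrix}\right]$,
where $\ast$ is $0$ or $1$. In particular it is $\Gamma$-free.

In the {\em weighted terrain guarding problem} we are given a finite set of possible guards on
a terrain, each with a weight, and a set of points to be seen. We seek a set of guards of
minimum weight that sees all these points. The problem is NP-hard even with equal weights
\cite{kk}. Elbassioni, Krohn, Matijevi\'c, Mestre, and \v{S}everdija \cite{ekmms} noticed that
guarding from one side only is a $\Gamma$-free covering problem. By rounding a linear program
they obtained a $4$-approximation for the weighted problem, and a $5$-approximation when
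possible guards may be among the points to be seen. For the partial version, in which only
points of a prescribed total profit need be seen, their ratios are $4+\eps$ and $5+\eps$.

With equal weights much more is known. Gibson, Kanade, Krohn, and Varadarajan \cite{gkkv}
proved that local search gives a $(1+\eps)$-approximation in time $n^{O(1/\eps^2)}$. This was
extended to guards placed anywhere on the terrain \cite{fhks}, and to domination in terrain-like
graphs \cite{afks}. Local search has also been adapted to maximum coverage with a bound on the
number of sets \cite{cdrs}. These analyses count the guards in an exchange, and they do not
apply to weights. The same obstacle is familiar from other geometric covering problems, where it
has led to quasi-polynomial schemes \cite{mrr}. To our knowledge, the ratios of \cite{ekmms}
have remained the best achieved in polynomial time for weighted terrain guarding, and it has
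been open whether the problem has a polynomial-time approximation scheme. We prove that it does.

Throughout the paper, $G=(V,E)$ is a graph with possible loops on $n\ge2$ vertices, given with
a terrain ordering $v_1<\dots<v_n$. We are also given a set $A\subseteq V$ of possible
{\em guards}, a {\em weight} $w(g)$ for each $g\in A$, and a {\em profit} $p(v)$ for each
$v\in V$. Weights and profits are non-negative rationals, and are extended to sets by addition.
The length of the input is denoted by $L$.

\begin{theorem}\label{main}
For $0<\eps\le1$, each of the following can be done deterministically in time
$n^{O(1/\eps)}L^{O(1)}$.
\begin{enumerate}
\item Given $C\subseteq N(A)$, find a set $D\subseteq A$ that dominates $C$ and has weight at
most $1+\eps$ times the minimum.
\item Given a quota $P\le p(N(A))$, find a set $D\subseteq A$ that satisfies $p(N(D))\ge P$ and
has weight at most $1+\eps$ times the minimum.
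\item Given a budget $B\ge0$, find a set $D\subseteq A$ with $w(D)\le B$ for which $p(N(D))$ is
at least $1-\eps$ times the maximum.
\end{enumerate}
\end{theorem}

To prove this, we work inside an optimal solution, letting each
vertex be served by an extreme guard among its neighbours. The resulting arcs can be drawn on
two sides of a line without crossings. Planarity of this kind is already used in \cite{gkkv},
and in the exact algorithm of Ashok, Fomin, Kolay, Saurabh, and Zehavi \cite{afksz}. It suggests
the shifting technique of Baker \cite{baker}, but the layers would belong to an unknown solution,
and an algorithm cannot in general enumerate them. Our new observation is that two applications
of (\ref{order}) exclude a further configuration, made of three arcs. This lets us define layers
whose boundaries are ends of intervals of the given ordering, and a dynamic program can try all
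intervals. As in the work of Adamaszek and Wiese \cite{aw}, the program searches over all simple
regions, and the analysis only has to show that one good recursive partition exists.

We use standard facts about tree decompositions. In particular, treewidth does not increase
when taking minors, and the bags meeting a connected set of vertices form a subtree. We also use
the theorem of Robertson and Seymour \cite{rs} that a planar graph of radius $d$ has treewidth
at most $3d+1$.

\section{Arcs and levels}

In this section and the next, $S\subseteq V$ is a fixed set of guards. We give each vertex
$v\in N(S)$ a {\em server} $\sigma(v)\in S$. If $v$ has a neighbour $u\in S$ with $u\le v$, then
$\sigma(v)$ is the first neighbour of $v$ in $S$. Otherwise $\sigma(v)$ is the last neighbour of
$v$ in $S$.

A vertex may both serve and be served, and it is convenient to separate the two roles. We create
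a {\em client point} for every vertex of $V$, and a {\em guard point} for every vertex of $S$.
The vertex of a point $x$ is denoted by $\bar x$. The points are placed on a line in the order
of their vertices. For $v\in S$, the client point comes before the guard point if $\sigma(v)$ is
defined and $\sigma(v)<v$, and after it in all other cases.

For each $v\in N(S)$ we draw an {\em arc} between the client point of $v$ and the guard point of
$\sigma(v)$, and call the former point a {\em client} of the latter. The arc and the client are
{\em upper} if $\sigma(v)\le v$, and {\em lower} otherwise; these are the two {\em types}. Thus
an upper arc has its guard point on the left, and a lower arc has its guard point on the right.
Consequently, arcs of different types never have the same left end or the same right end.

We write an arc as $(a,b)$ with $a<b$. Its {\em span} is the interval $[a,b]$. It {\em covers}
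the points strictly between $a$ and $b$, and it {\em encloses} an arc if it covers both ends of
that arc. For arcs $e=(a,b)$ and $e'=(a',b')$ we write $e\prec e'$ if $a<a'<b<b'$. Two arcs
{\em cross} if they are related in this way in one of the two orders. Note that an arc which
covers an end of $e$, and does not cross $e$, has a span containing that of $e$.

\begin{lemma}\label{cross}
Two arcs of the same type do not cross. Moreover, there are no three arcs with
$e_1\prec e_2\prec e_3$.
\end{lemma}

\begin{proof}
We first record a consequence of the choice of servers. If $(a,b)$ and $(a',b')$ have the same
type, with $a<a'$ and $b<b'$, then
\begin{equation}\label{extreme}
\bar a\bar b'\notin E.
\end{equation}
Indeed, for upper arcs $\bar a$ would be a neighbour of $\bar b'$ in $S$ that comes before its
server $\bar a'$. For lower arcs $\bar b'$ would be a neighbour of $\bar a$ in $S$ that comes
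after its server $\bar b$.

Next we claim that $(a,b)\prec(a',b')$ implies $\bar a'<\bar b$. Otherwise $a'$ and $b$ are the
two points of one vertex $v$. If $a'$ is the client point, then $\sigma(v)<v$, so the only arc at
$a'$ goes to the left, a contradiction. If $b$ is the client point, then $a$ is the guard point
of $\sigma(v)$. So $\sigma(v)<v$, and $b$ should have been placed before $a'$. This proves the
claim. Now (\ref{order}) shows that $(a,b)\prec(a',b')$ implies $\bar a\bar b'\in E$. By
(\ref{extreme}), crossing arcs therefore have different types.

Suppose finally that $e_1\prec e_2\prec e_3$, where $e_i=(a_i,b_i)$. Then $e_1$ and $e_3$ have
the same type. From $e_1\prec e_2$ we obtain $\bar a_1\bar b_2\in E$, and from $e_2\prec e_3$ we
obtain $\bar a_1\le\bar a_3<\bar b_2\le\bar b_3$. Since $\bar a_3\bar b_3\in E$, a second
application of (\ref{order}) gives $\bar a_1\bar b_3\in E$. This contradicts (\ref{extreme}) for
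$e_1$ and $e_3$.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.9,
 g/.style={circle,fill=black,minimum size=5pt,inner sep=0pt},
 c/.style={circle,fill=white,draw,minimum size=5pt,inner sep=0pt}]
\draw[gray] (-0.4,0)--(3.4,0);
\draw[gray] (4.6,0)--(10.4,0);
\draw[thick] (0,0) to[bend left=60] (2,0);
\draw[thick] (1,0) to[bend left=60] (3,0);
\draw[thick] (5,0) to[bend left=60] node[above]{$e_1$} (7,0);
\draw[thick] (6,0) to[bend right=45] node[below]{$e_2$} (9,0);
\draw[thick] (8,0) to[bend left=60] node[above]{$e_3$} (10,0);
\foreach \x in {0,1,5,8,9} \node[g] at (\x,0) {};
\foreach \x in {2,3,6,7,10} \node[c] at (\x,0) {};
\end{tikzpicture}
\caption{Configurations excluded by Lemma \ref{cross}. Guard points are black.}
\end{center}
\end{figure}

A {\em tower} over a point $x$ is a possibly empty sequence of arcs $e_1,\dots,e_m$ such that
$e_1$ covers $x$, each $e_{i+1}$ encloses $e_i$, and $e_i$ is upper for odd $i$ and lower for
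even $i$. The {\em level} $\lambda(x)$ is the largest length of a tower over $x$. The next lemma
says that the level cannot drop much underneath an arc.

\begin{lemma}\label{under}
If $y$ is an end of an arc $e$, and $x$ lies in the span of $e$, then
$\lambda(x)\ge\lambda(y)-2$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be a longest tower over $y$. We may assume that $m\ge3$. One of $e_1,e_2$
has the same type as $e$. This arc covers $y$ and does not cross $e$, so its span contains that
of $e$. It is enclosed by $e_3$, and hence $e_3,\dots,e_m$ is a tower over $x$.
\end{proof}

We now build a planar graph $W$ in which one can descend through the levels quickly. Place the
points in order on a circle, with an extra vertex $r$ between the last point and the first. Join
consecutive points by edges. Draw the upper arcs inside the circle and the lower arcs outside.
For each point $x$, add an {\em upper chord}, inside the circle, from $x$ to the guard point of
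the shortest upper arc covering $x$. If no upper arc covers $x$, the chord goes to $r$ instead.
Add {\em lower chords} outside the circle in the same way, using lower arcs. Note that the first
and last points are adjacent to $r$.

These edges can be drawn without crossings. To see this for the inside, regard $r$ as preceding
all points. Every edge inside has the form $(g,x)$ with $g<x$, where $g$ is a guard point or $r$.
By Lemma \ref{cross}, no upper arc that begins after $g$ covers $x$. If two such edges $(g,x)$
and $(g',x')$ satisfied $g<g'<x<x'$, then $g'$ would be the left end of an upper arc whose span
contains $x'$. This arc would begin after $g$ and cover $x$, which is impossible. The outside is
symmetric, with $r$ regarded as following all points.

Finally, consider a guard point $g$. The edges inside the circle from $g$ to later points are
consecutive around $g$. We detach them from $g$ and attach them to a new vertex $g^+$ adjacent
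to $g$. Likewise, we move the edges outside the circle from $g$ to earlier points to a new vertex
$g^-$ adjacent to $g$. These operations preserve planarity, and $W$ is the resulting graph. In
$W$, the vertex $g^+$ is adjacent to all upper clients of $g$, and $g^-$ to all lower clients.
Moreover, a point $x$ is within distance $2$ of both ends of the shortest arc of either type that
covers it. If no arc of some type covers $x$, then $x$ is adjacent to $r$.

\begin{lemma}\label{descent}
In the graph $W$, every point $x$ is within distance $4$ of $r$, or of a point $z$ with
$\lambda(z)\le\lambda(x)-2$.
\end{lemma}

\begin{proof}
Let $e$ be any arc. By the second part of Lemma \ref{cross}, $e$ has an end that is covered by
no arc crossing $e$. We call such an end {\em free}. An arc of the other type that covers a free
end of $e$ has a span containing that of $e$. Since the two arcs have different left ends and
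different right ends, it encloses $e$.

If no upper arc covers $x$, then $x$ is adjacent to $r$. Otherwise let $e$ be the shortest upper
arc covering $x$, and let $y$ be a free end of $e$. If no lower arc covers $y$, then $x$ is
within distance $3$ of $r$. Otherwise let $f$ be the shortest lower arc covering $y$, and let $z$
be a free end of $f$. The distance from $x$ to $z$ is at most $4$. The arc $f$ encloses $e$, and
every upper arc covering $z$ encloses $f$. Hence a tower $e_1,\dots,e_m$ over $z$ extends to the
tower $e,f,e_1,\dots,e_m$ over $x$.
\end{proof}

\section{Plans of bounded width}

A {\em group} is a pair $(g,Q)$, where $g$ is a vertex, called the guard of the group, and $Q$ is
a non-empty subset of $N(g)$, whose elements are the {\em members} of the group. A {\em plan} is
a set of groups, no two of which share a member. A vertex may be the guard of several groups.
The {\em graph of a plan} consists of the path $v_1v_2\dots v_n$, together with one new vertex
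for each group, adjacent to the members of that group. (The path need not be a subgraph of $G$.)
The {\em width} of the plan is the treewidth of this graph.

The following theorem says that any solution becomes a plan of bounded width after a small
fraction of its guards have been duplicated.

\begin{theorem}\label{structure}
Let $S\subseteq V$ and let $t\ge4$ be an integer. There is a partition of $N(S)$ into possibly
empty sets $Q(g)\subseteq N(g)$, $g\in S$, and there are sets $S_1,\dots,S_t\subseteq S$, with
the following properties.
\begin{enumerate}
\item Each vertex lies in at most four of the sets $S_j$.
\item For each $j$ there is a plan of width less than $24t+60$, with guards in $S$, in which the
groups of each $g\in S$ partition $Q(g)$. In this plan $g$ has at most one group if
$g\notin S_j$, and at most six groups if $g\in S_j$.
\end{enumerate}
\end{theorem}

We take $Q(g)$ to be the set of vertices with server $g$. For the rest of this section we
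identify the vertices of $S$ with their guard points, and the members of groups with their client
points. Fix $j\in\{1,\dots,t\}$, and call $j,j+t,j+2t,\dots$ the {\em cut values}. A guard $g$ is
{\em critical} if some cut value $i$ satisfies
\[
\lambda(g)-1\le i\le\lambda(g)+2.
\]
Let $S_j$ be the set of critical guards. Each guard is critical for at most four choices of $j$,
so the first property holds.

For a cut value $i$, a {\em pocket of rank $i$} is a maximal non-empty interval of points of
level at least $i$. In addition, the set of all points is a pocket of rank $0$. Each pocket of
positive rank is contained in a unique pocket of the preceding rank, its {\em parent}. Thus the
pockets form a rooted tree. (Pockets of different ranks are regarded as different.) The
{\em core} of a pocket consists of those of its points that lie in none of its children. The
cores partition the points, and the core of a pocket of rank $i$ contains only points with levels
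between $i$ and $i+t-1$.

The {\em home} of a guard $g$ is the pocket of largest rank among those that contain $g$ and have
rank at most $\max\{\lambda(g)-2,0\}$.

\begin{lemma}\label{home}
Let $Z$ be the home of a guard $g$. If $g$ is not critical, then $g$ and its clients lie in the
core of $Z$. If $g$ is critical, then each client of $g$ lies in the core of $Z$ or in the core
of a child of $Z$.
\end{lemma}

\begin{proof}
Let $q$ be a client of $g$. By Lemma \ref{under}, all points between $g$ and $q$, including $q$,
have level at least $\lambda(g)-2$. So they lie in $Z$. The same lemma gives
$\lambda(q)\le\lambda(g)+2$. Let $i$ be the first cut value greater than the rank of $Z$. By the
definition of the home, $i\ge\lambda(g)-1$. If $g$ is not critical, then $i>\lambda(g)+2$, and
neither $g$ nor $q$ lies in a child of $Z$. In any case $i+t>\lambda(g)+2$, so $q$ lies in no
grandchild of $Z$.
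\end{proof}

We now define the plan, and say to which pocket each group {\em belongs}. Empty groups are
omitted. Let $g$ be a guard with home $Z$. If $g$ is not critical, all its clients form one
group, which belongs to $Z$. If $g$ is critical, we treat the two types separately. Among the
children of $Z$ that contain upper clients of $g$, take the first and the last; these may
coincide. The upper clients of $g$ in each of these children form a group, which belongs to that
child. All remaining upper clients of $g$ form its {\em main upper group}, which belongs to $Z$.
The lower clients are divided in the same way. Thus a critical guard has at most six groups.

By Lemma \ref{home}, the members of a group belonging to $Z$ lie in the core of $Z$, except that
a main group may also have members in the cores of children of $Z$. Note also that for a given
guard and type, at most one group belonging to $Z$ contains clients of that guard and that type.

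Let $H$ be the graph consisting of the path through all points, together with a vertex for each
group, adjacent to its members. Contracting the edge between the two points of each vertex of $S$
turns $H$ into the graph of our plan. So it suffices to bound the treewidth of $H$. We say that a
point {\em belongs} to the pocket whose core contains it. Every vertex of $H$ now belongs to
exactly one pocket.

For a pocket $Y$ with parent $Z$, let $\partial Y$ consist of the points immediately before and
immediately after $Y$, if they exist, and of the groups that belong to $Z$ and have a member in
$Y$. For the pocket of rank $0$, let $\partial Y$ be empty.

\begin{lemma}\label{boundary}
The following hold for every pocket $Y$.
\begin{enumerate}
\item $|\partial Y|\le4$.
\item If $uv$ is an edge of $H$, where $u$ belongs to $Y$, and $v$ belongs neither to $Y$ nor to
a descendant of $Y$, then $v\in\partial Y$.
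\item If $Y$ has parent $Z$, then each vertex of $\partial Y$ belongs to $Z$ or lies in
$\partial Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups in $\partial Y$ are main groups. Suppose two of them are upper, with guards $g<g'$.
Then $Y$ is neither the first nor the last child containing upper clients of $g'$. So $g'$ has an
upper client before $Y$, whence $g'$ itself is before $Y$, and it has an upper client $q'$ after
$Y$. Let $q$ be an upper client of $g$ in $Y$. Then $g<g'<q<q'$, contrary to Lemma \ref{cross}.
By symmetry there is also at most one lower group in $\partial Y$. This proves statement 1.

In statement 2, the vertex $u$ must be a point, since a group belonging to $Y$ has all its members
in $Y$. If $v$ is a point, then it is outside $Y$ and next to $u$. If $v$ is a group, then it has
a member in the core of $Y$ and does not belong to $Y$, so it belongs to the parent of $Y$. In
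both cases $v\in\partial Y$.

Finally, a point of $\partial Y$ has level less than the rank of $Y$, so it lies in no child of
$Z$. It is therefore in the core of $Z$, or immediately outside $Z$. This proves statement 3.
\end{proof}

For a pocket $Z$, let $W_Z$ be obtained from $W$ as follows. Contract $r$ and all points outside
$Z$ to one vertex $o$, and contract the points of each child $Y$ of $Z$ to one vertex $[Y]$. Each
contracted set is connected, because pockets are intervals and $r$ is adjacent to the first and
last points. Hence $W_Z$ is planar.

\begin{lemma}\label{radius}
The graph $W_Z$ has a tree decomposition whose bags have at most $6t+14$ vertices.
\end{lemma}

\begin{proof}
Let $Z$ have rank $i$, and let $x$ be a point in its core. Then $\lambda(x)\le i+t-1$. After at
most $\lceil t/2\rceil$ applications of Lemma \ref{descent} we reach either $r$ or a point of
level less than $i$, and such a point lies outside $Z$. So $x$ is within distance $2t+2$ of $o$
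in $W_Z$. Each vertex $[Y]$ is adjacent to $o$ or to a point in the core of $Z$. Each vertex
$g^+$ or $g^-$ is adjacent to the image of the point $g$. Hence $W_Z$ has radius at most $2t+4$,
and by \cite{rs} its treewidth is at most $6t+13$.
\end{proof}

It remains to put these decompositions together.

\begin{lemma}\label{glue}
The graph $H$ has a tree decomposition whose bags have at most $24t+60$ vertices.
\end{lemma}

\begin{proof}
Let $Z$ be a pocket. In every bag of the decomposition from Lemma \ref{radius}, replace the
vertices of $W_Z$ by vertices of $H$ according to the following rules.
\begin{itemize}
\item A point in the core of $Z$ is kept. If it is a non-critical guard that has a group, then
this group is added.
\item A vertex $g^+$ is replaced by the group belonging to $Z$ that contains upper clients of
$g$, and is deleted if there is none. A vertex $g^-$ is treated in the same way, with lower
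clients.
\item A vertex $[Y]$ is replaced by $\partial Y$, and the vertex $o$ is deleted.
\end{itemize}
Then add $\partial Z$ to every bag, and call the result ${\cal T}_Z$. Its bags have size at most
$4(6t+14)+4=24t+60$. By Lemma \ref{boundary}, they contain only vertices that belong to $Z$ or
lie in $\partial Z$.

Let $u$ belong to $Z$. We claim that the vertices of $W_Z$ that give rise to $u$ form a non-empty
connected set. If $u$ is a point, these are $u$ itself and some vertices $[Y]$ adjacent to it. If
$u$ is the group of a non-critical guard $g$, they are $g$ and one or both of $g^+,g^-$. If $u$
is a group of a critical guard $g$, say an upper one, they are $g^+$ and the vertices $[Y]$ for
which $Y$ contains a member of $u$. Each of these is adjacent to $g^+$. This proves the claim, and
so the bags of ${\cal T}_Z$ containing $u$ form a subtree.

An edge of $H$ whose ends both belong to $Z$ comes from an edge of $W_Z$. This is either an edge
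between consecutive points, or an edge from $g^+$ or $g^-$ to a client of $g$. Hence its ends lie
together in a bag of ${\cal T}_Z$.

For each child $Y$ of $Z$, some bag of ${\cal T}_Z$ contains $\partial Y$. Join it to any bag of
${\cal T}_Y$. Doing this for all pockets gives a single tree. By statement 3 of Lemma
\ref{boundary}, a vertex occurring both in the part of this tree coming from $Y$ and its
descendants, and in the rest of the tree, lies in $\partial Y$. It is thus in both of the joined
bags. It follows that the bags containing any given vertex form a subtree.

Finally, consider an edge $uv$ whose ends belong to different pockets. We may name the ends so
that $u$ belongs to $Y$, and $v$ belongs neither to $Y$ nor to a descendant of $Y$. By statement 2
of Lemma \ref{boundary} we have $v\in\partial Y$. So every bag of ${\cal T}_Y$ that contains $u$
also contains $v$.
\end{proof}

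This completes the proof of Theorem \ref{structure}.

\section{The algorithm}

We now consider plans whose guards lie in $A$. The {\em cost} of a plan is the sum of $w(g)$ over
its groups $(g,Q)$, so a guard is paid for once for each of its groups. The {\em profit} of the
plan is the sum of $p(Q)$ over its groups. The following lemma allows us to compete with all plans
of bounded width, without knowing their graphs.

\begin{lemma}\label{dp}
Let $h\ge2$ be an integer. Suppose that all weights, or all profits, are integers not exceeding
$M$, where $M\ge1$. In time $n^{O(h)}(ML)^{O(1)}$ we can compute a list of subsets of $A$ with
the following property. For every plan of width less than $h$, with cost $c$ and profit $\pi$,
some listed set $D$ has $w(D)\le c$ and $p(N(D))\ge\pi$.
\end{lemma}

\begin{proof}
A {\em state} is a pair $(I,X)$, where $I$ is a non-empty union of at most $h+1$ intervals of the
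ordering of $V$, and $X$ is a set of at most $h$ vertices of $A$. We think of $X$ as guards that
have already been paid for. There are $n^{O(h)}$ states. We define the pairs of numbers that are
{\em attainable} at a state by induction on $|I|$.
\begin{itemize}
\item Let $I=\{v\}$. Then $(0,0)$ is attainable, and so is $(w(g),p(v))$ for each
$g\in A\cap N(v)$. If $v\in N(X)$, then $(0,p(v))$ is also attainable.
\item Let $(I_1,X_1)$ and $(I_2,X_2)$ be states such that $I_1,I_2$ partition $I$, and let
$(c_1,\pi_1)$ and $(c_2,\pi_2)$ be attainable at them. Then
\[
\bigl(c_1+c_2+w((X_1\cup X_2)\setminus X),\ \pi_1+\pi_2\bigr)
\]
is attainable at $(I,X)$.
\end{itemize}
With each pair $(c,\pi)$ attainable at $(I,X)$ we store a set $D\subseteq A$ such that
$w(D)\le c$ and $p(I\cap N(D\cup X))\ge\pi$. In the first rule $D$ is empty or $\{g\}$. In the
second it is the union of the two stored sets and $(X_1\cup X_2)\setminus X$.

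At each state we discard a pair if another pair has no larger first entry and no smaller second
entry. Nothing is lost, since the second rule is monotone. The remaining pairs have distinct first
entries and distinct second entries. If the weights are integers, the first entries are integers
at most $(2h+1)nM$. If the profits are integers, the second entries are integers at most $nM$.
So all tables can be computed in the stated time. We output the sets stored at $(V,\emptyset)$.

Now fix a plan of width less than $h$, and a rooted tree decomposition of its graph with bags of
size at most $h$. For each $v\in V$, attach a new leaf whose bag consists of $v$ and the group
containing $v$, if there is one. By duplicating nodes we may assume that each node has at most two
children. For a node $s$, let $I_s$ be the set of vertices whose new leaves lie in the subtree at
$s$. Let $X_s$ be the set of guards of those groups that have members both inside and outside
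$I_s$.

Every such group occurs in a bag within the subtree at $s$, and in a bag outside it. So it occurs
in the bag at $s$, and $|X_s|\le h$. Similarly, if exactly one of $v_i,v_{i+1}$ is in $I_s$, then
the bag at $s$ contains $v_i$ or $v_{i+1}$, as these two vertices are adjacent in the graph of the
plan. There are at most $2h$ such indices $i$. Hence $(I_s,X_s)$ is a state whenever $I_s$ is
non-empty.

Let $c_s$ be the cost of the groups all of whose members are in $I_s$. Let $\pi_s$ be the total
profit of the vertices of $I_s$ that are members of some group. We show by induction that, for
non-empty $I_s$, a pair $(c,\pi)$ with $c\le c_s$ and $\pi\ge\pi_s$ is attainable at $(I_s,X_s)$.
At a new leaf this follows from the first rule. If $I_s=I_{s'}$ for a child $s'$ of $s$, there is
nothing to prove. Otherwise the two children $s_1,s_2$ of $s$ split $I_s$ into non-empty parts.
Each guard in $(X_{s_1}\cup X_{s_2})\setminus X_s$ has a group that lies within $I_s$ and meets
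both parts. This group is counted in $c_s$, but in neither $c_{s_1}$ nor $c_{s_2}$. Therefore
\[
c_{s_1}+c_{s_2}+w\bigl((X_{s_1}\cup X_{s_2})\setminus X_s\bigr)\le c_s,
\]
and the second rule gives the required pair. At the root the state is $(V,\emptyset)$, and
$c_s,\pi_s$ are the cost and the profit of the plan.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\eps/3$, $t=\lceil20/\delta\rceil$, and $h=24t+60$. Statement 1 is the case of
statement 2 in which the vertices of $C$ have profit $1$, all others have profit $0$, and $P=|C|$.

For statement 2, let $S$ be an optimal set. If the guards of weight zero meet the quota, we return
them. Otherwise the largest weight $\mu$ in $S$ is positive. We try all of its at most $n$
possible values, and return the lightest feasible set found. For a given $\mu$, remove from $A$
all guards heavier than $\mu$, and round the weights to
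$w'(g)=\lceil nw(g)/(\delta\mu)\rceil$. These are integers at most $\lceil n/\delta\rceil$. For
the correct $\mu$ we have $w(S)\ge\mu$, and so
\[
w'(S)\le\frac{n}{\delta\mu}\,w(S)+n\le(1+\delta)\frac{n}{\delta\mu}\,w(S).
\]
Apply Theorem \ref{structure} to $S$. Some $j$ satisfies $w'(S_j)\le4w'(S)/t$. The corresponding
plan has width less than $h$ and profit $p(N(S))\ge P$. Its cost with respect to $w'$ is at most
$w'(S)+5w'(S_j)\le(1+\delta)w'(S)$. Hence the list of Lemma \ref{dp} contains a set $D$ with
$p(N(D))\ge P$ and
\[
w(D)\le\frac{\delta\mu}{n}\,w'(D)\le(1+\delta)^2w(S)\le(1+\eps)w(S).
\]

For statement 3, remove from $A$ all guards heavier than $B$, and set the profit of each vertex
outside the new set $N(A)$ to zero. Let $\mu$ be the largest remaining profit; we may assume that
$\mu>0$. An optimal set $S$ has $p(N(S))\ge\mu$. Round the profits to
$p'(v)=\lfloor np(v)/(\delta\mu)\rfloor$. These are integers at most $n/\delta$, and
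\[
p'(N(S))\ge\frac{n}{\delta\mu}\,p(N(S))-n\ge(1-\delta)\frac{n}{\delta\mu}\,p(N(S)).
\]
In Theorem \ref{structure}, choose $j$ so that $\sum_{g\in S_j}p'(Q(g))\le4p'(N(S))/t$. Delete
from the corresponding plan all groups whose guards are in $S_j$. This does not increase the
width. The remaining plan costs at most $w(S)\le B$, and its profit with respect to $p'$ is at
least $(1-\delta)p'(N(S))$. Hence the list of Lemma \ref{dp} contains a set $D$ with $w(D)\le B$
and
\[
p(N(D))\ge\frac{\delta\mu}{n}\,p'(N(D))\ge(1-\delta)^2p(N(S))\ge(1-\eps)p(N(S)).
\]
We return the most profitable listed set within the budget.

In both cases $h=O(1/\eps)$ and $M=O(n/\eps)$, which gives the stated running time.
\end{proof}

\section{Conclusions}

We return to the geometric problem. Let $T$ be a terrain, and let $A$ and $C$ be finite sets of
points on $T$, not necessarily disjoint. All coordinates are rational, and $n$ now denotes the
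total number of vertices of $T$ and points of $A\cup C$. Join two points of $A\cup C$ when they
see each other, and put a loop at every point. By the order claim \cite{bkm}, the ordering from
left to right is a terrain ordering of this graph. So Theorem \ref{main} applies directly.

\begin{corollary}\label{terrain}
Weighted terrain guarding has a $(1+\eps)$-approximation algorithm running in time
$n^{O(1/\eps)}L^{O(1)}$. So does its partial version. Within a budget on the weight of the guards,
the profit of the points seen can be maximized up to a factor $1-\eps$ in the same time.
\end{corollary}

The exact problem is NP-hard with unit weights \cite{kk}. Hence, unless $\mathrm{P}=\mathrm{NP}$,
the running time cannot be made polynomial in both $L$ and $1/\eps$.

One may also require that the whole terrain be seen. Friedrichs, Hemmer, King, and Schmidt
\cite{fhks} construct two sets in polynomial time. The first, for a finite set $A$ that sees $T$,
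is a set $C$ of $O(n|A|)$ points such that every subset of $A$ that sees $C$ also sees $T$. The
second is a set of $O(n^2)$ points that contains a smallest set of points of $T$ seeing $T$.
Combining these with Corollary \ref{terrain}, we obtain the following.

\begin{corollary}
In time $n^{O(1/\eps)}L^{O(1)}$ one can approximate, within a factor $1+\eps$, the minimum weight
of a subset of $A$ that sees all of $T$. The same holds for the minimum number of guards, placed
anywhere on $T$, that see all of $T$.
\end{corollary}

Since loops may be present or absent at will, Theorem \ref{main} also treats the two classical
domination problems at once.

\begin{corollary}
Minimum weight domination and minimum weight total domination have polynomial-time approximation
schemes in terrain-like graphs that are given with a terrain ordering.
\end{corollary}

In particular, the theorem gives weighted versions of the schemes of \cite{afks} for those
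visibility graphs of weakly visible polygons and terrains that are shown there to be terrain-like.

We close with two questions. Our algorithm needs the ordering as part of its input, and we do not
know whether there is a scheme that uses only the graph. Also, our proof does not compare the
solution with the linear program of \cite{ekmms}. The question raised there, of locating the
integrality gap of that program between $3/2$ and $4$, is not answered by our results.

\end{document}
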